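\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\diag}{diag}

\title[Cuntz semigroups of AI-algebras]{A short proof of the local characterization of Cuntz semigroups of AI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
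\subjclass[2020]{Primary 46L05, 06F05; Secondary 46L80}

\begin{document}

\begin{abstract}
Vilalta characterized the Cuntz semigroups of AI-algebras by an approximate form of Shen's factorization condition. We give a short proof of this theorem and of its discrete version. The proof needs no classification of $*$-homomorphisms, no semiprojectivity and no summable error estimates.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

The Cuntz semigroup $\Cu(A)$, which goes back to \cite{Cun78}, records how positive elements over a $C^*$-algebra $A$ compare with one another. Coward, Elliott and Ivanescu \cite{CEI08} made it a continuous functor into a category $\Cu$ of ordered monoids. Ciuperca and Elliott \cite{CE08} used it to classify AI-algebras, the limits of sequences of algebras $C[0,1]\otimes F$ with $F$ finite dimensional. This raises the question of which objects of $\Cu$ come from such algebras.

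For the $K_0$-groups of AF-algebras, Shen \cite{She79} answered the corresponding question with a factorization condition: a relation created by a positive map $\ZZ^r\to G$ must already hold in some $\ZZ^s$ through which the map factors. Vilalta \cite{Vil21} found an approximate condition of the same kind for AI-algebras, with $L=\Lsc([0,1],\overline{\NN})$ in place of $\ZZ$. His result is Theorem~\ref{intro:main} below, and our purpose is to give a short proof of it.

The proof in \cite{Vil21} has several stages. Morphisms out of $L$ are constructed one type of interval at a time and checked against the relations between intervals. Composition is shown to be uniformly continuous for a distance $d$ on morphisms, and sequences with summable distances are shown to converge. An intertwining with summable errors then proves that a condition on finitely many relations is sufficient, and a separate induction reduces this to one relation. Necessity is derived from the classification of $*$-homomorphisms in \cite{CE08} and from semiprojectivity. The later theory of Cauchy sequences and intertwinings of Cantier \cite{Can22} and of Cantier and Vilalta \cite{CV24} can replace the convergence arguments, but it takes the morphisms to be intertwined as given.

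Our proof has two ingredients. The first is that a $\Cu$-morphism can be specified by lower and upper bounds for its values, as a real number is specified by a cut (Lemma~\ref{lma:cut}). The second is that every element of $L$ is approximately a difference of two increasing step functions (Lemma~\ref{lma:diff}). A version of this fact is \cite[Lemma~4.19]{Vil21}, where it comes after the main theorem and serves to discretize it. We use it from the start. It shows in one line that close morphisms take comparable values (Lemma~\ref{lma:close}). Combined with cuts, it gives the following result with no case distinctions and no relations to check.

\begin{thmIntro}[\ref{thm:lift}; {\cite[Theorem~3.1]{Vil21}}]\label{intro:lift}
Suppose that the $\Cu$-semigroup $S$ has {\rm (O5)} and weak cancellation, and that $c_{N-1}\ll\dots\ll c_0\leq p$ in $S$ with $p$ compact. Then some $\Cu$-morphism $L\to S$ sends $1$ to $p$ and $\chi_{(k/N,1]}$ to $c_k$ for $0\leq k<N$.
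\end{thmIntro}

In the main theorem, $1_j$ is the unit of the $j$-th summand of $L^r$, and $d$ is the distance recalled in \ref{pgr:dist}.

\begin{thmIntro}[\ref{thm:main}; {\cite[Theorem~4.15, Proposition~4.16]{Vil21}}]\label{intro:main}
Suppose that the $\Cu$-semigroup $S$ is countably based and compactly bounded, and has {\rm (O5)} and weak cancellation. Then $S\cong\Cu(A)$ for an AI-algebra $A$ exactly when the following holds. Given a $\Cu$-morphism $\varphi\colon L^r\to S$, a number $\epsilon>0$, and $x,x',y\in L^r$ with $x\ll x'$ and $\varphi(x')\ll\varphi(y)$, there are $\Cu$-morphisms
\[
\xymatrix{
L^r \ar[r]^-{\varphi} \ar[d]_-{\theta} & S\\
L^s \ar[ru]_-{\psi} &
}
\]
with $d(\psi\theta,\varphi)<\epsilon$, $\theta(x)\ll\theta(y)$, and $\psi\theta(1_j)=\varphi(1_j)$ for all $j$. In that case, finitely many triples $(x,x',y)$ can be treated at once.
\end{thmIntro}

For necessity, we move a finite chain of $S$ to a finite stage of the inductive system and apply Theorem~\ref{intro:lift} there. For sufficiency, we treat one triple at a time while preserving a growing finite list of inequalities, and a second use of cuts gives the limit maps. The only results we import are the description of inductive limits in $\Cu$, the continuity of the functor $\Cu$, and the computation of $\Cu(C[0,1])$. They are stated in \ref{pgr:limits} and \ref{pgr:Cstar}.

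We also obtain the discrete form of the theorem (Corollary~\ref{cor:discrete}). From that form and Theorem~\ref{intro:lift}, Vilalta deduces a characterization by his property~I in \cite[Section~5]{Vil21}. We do not revisit this application.

%=====================================================================
\section{Preliminaries}

\begin{pgr}
In a positively ordered commutative monoid, $x\ll y$ means that every increasing sequence with a supremum above $y$ has a term above $x$. An element $p$ is \emph{compact} if $p\ll p$. The monoid is a \emph{$\Cu$-semigroup} \cite{CEI08} if
\begin{itemize}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of a $\ll$-increasing sequence;
\item[(O3)] $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$;
\item[(O4)] suprema of increasing sequences are additive.
\end{itemize}
A \emph{$\Cu$-morphism} is a monoid map preserving $\leq$, $\ll$ and suprema of increasing sequences.

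We use three consequences of (O2) without comment. If $x\ll y$, then $x\ll z\ll y$ for some $z$. If $x\ll\sup_n y_n$ with $(y_n)_n$ increasing, then $x\ll y_n$ for some $n$. If $\varphi$ is a $\Cu$-morphism and $a\ll\varphi(y)$, then $a\ll\varphi(z)$ for some $z\ll y$.
\end{pgr}

\begin{pgr}
A \emph{basis} of a $\Cu$-semigroup $S$ is a subset $D$ such that each element of $S$ is the supremum of an increasing sequence in $D$. The interpolant in $x\ll z\ll y$ can then be taken in $D$. One calls $S$ \emph{countably based} if it has a countable basis, and \emph{compactly bounded} if $a\ll b$ implies that $a$ lies below a compact element. It has \emph{weak cancellation} if $x+z\ll y+z$ implies $x\ll y$.

Of the axiom (O5) assumed in \cite{Vil21} we need only the following special case, for which we keep the name.
\begin{itemize}
\item[(O5)] If $x'\ll x\leq z$, then $x'+c\leq z\leq x+c$ for some $c$.
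\end{itemize}
\end{pgr}

\begin{pgr}\label{pgr:limits}
Let $\sigma_n\colon T_n\to T_{n+1}$ be a sequence of $\Cu$-morphisms. We use the same letter for an element of $T_n$ and for its images at later stages. A family of $\Cu$-morphisms $\Phi_n\colon T_n\to S$ with $\Phi_{n+1}\sigma_n=\Phi_n$ makes $S$ the inductive limit if and only if:
\begin{itemize}
\item[(L1)] for $a\ll b$ in $S$ there are $n$ and $z\ll z'$ in $T_n$ with $a\leq\Phi_n(z)\leq\Phi_n(z')\leq b$;
\item[(L2)] if $x,x',y\in T_n$ satisfy $x\ll x'$ and $\Phi_n(x')\leq\Phi_n(y)$, then $x\ll y$ at a later stage.
\end{itemize}

This criterion comes from the proof of \cite[Theorem~2]{CEI08}. It is recorded before Theorem~3.9 of \cite{RS21} in an equivalent form. There (L2) concludes with $x\leq y$, which gives our version if one first shrinks $x'$ and $y$. Also, (L1) asks there that each element be $\sup_n\Phi_n(x_n)$ with $\sigma_n(x_n)\leq x_{n+1}$. This implies our (L1). Conversely, apply our (L1) to consecutive terms of a $\ll$-increasing sequence, and use (L2) to make the resulting elements $z$ increase.
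\end{pgr}

\begin{pgr}\label{pgr:L}
Let $L$ be the $\Cu$-semigroup of lower semicontinuous functions from $[0,1]$ to $\overline{\NN}=\{0,1,\dots,\infty\}$. For an interval $I\subseteq\RR$, let $\chi_I$ be the indicator function of $I\cap[0,1]$. Put
\[
u_t=\chi_{(t,\infty)}\qquad(t\in\RR),
\]
so that $u_t=1$ for $t<0$ and $u_t=0$ for $t\geq1$.

By splitting the open sets $\{y\geq k\}$ into components, we can write each $y\in L$ as a countable sum $\sum_i\chi_{(\alpha_i,\beta_i)}$ with $\alpha_i,\beta_i\in\RR$. If $x\ll y$, then
\begin{equation}\label{eq:shrink}
x\leq\sum_{i\leq n}\chi_{(\alpha_i+2/n,\,\beta_i-2/n)}\quad\text{for some }n,
\end{equation}
because the right-hand side increases to $y$. In particular, $L$ is countably based.

It also follows that $x\ll y$ if and only if $x\leq w\leq y$ for some upper semicontinuous $w\colon[0,1]\to\NN$. For one direction, close the intervals in \eqref{eq:shrink}. For the other, if $y\leq\sup_n y_n$, then the increasing open sets $\{y_n\geq w\}$ cover the compact space $[0,1]$.

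Hence $u_t\ll u_s$ for $s<t$, and the compact elements of $L$ are the finite constants. Moreover, $L$ has (O5) and weak cancellation. Indeed, if $x'\leq w\leq x\leq z$ we take $c=z-w$, and if $x+z\leq w\leq y+z$ then $x\leq w-z\leq y$. Both properties pass coordinatewise to $L^r$.
\end{pgr}

\begin{pgr}\label{pgr:Cstar}
We need two facts about $C^*$-algebras. The functor $\Cu$ preserves limits of sequences \cite[Theorem~2]{CEI08}. If $F$ is a direct sum of $r$ matrix algebras, then pointwise rank is an isomorphism $\Cu(C[0,1]\otimes F)\cong L^r$; see \cite[Theorem~3.4]{APS11}. The connecting maps of an AI-algebra need not be unital or injective, so we may always take $r\geq1$.
\end{pgr}

%=====================================================================
\section{Cuts and lifting morphisms}

In the next lemma, $a\lhd x$ and $x\lhd b$ say that $a$ is a lower bound and $b$ an upper bound for the intended image of $x$. The lemma is a two-sided variant of the approximable relations of domain theory \cite{AJ94}. The supremum in its proof is the usual one for extending a map from a basis; compare \cite[Lemma~3.12]{Can22} and \cite[Theorem~3.8]{CV24}.

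\begin{lma}\label{lma:cut}
Let $T$ and $S$ be $\Cu$-semigroups. Suppose we are given two relations, written $a\lhd x$ and $x\lhd a$ for $x\in T$ and $a\in S$. Assume that each contains $(0,0)$ and is closed under addition, and that:
\begin{itemize}
\item[\rm(C1)] $a\lhd x\leq y\lhd b$ implies $a\ll b$;
\item[\rm(C2)] if $x\ll y$ in $T$, then $x\lhd a\lhd y$ for some $a\in S$.
\end{itemize}
Then there is a unique $\Cu$-morphism $\Phi\colon T\to S$ such that
\begin{equation}\label{eq:cut}
a\lhd x'\ll x\ \Longrightarrow\ a\ll\Phi(x),\andSep x\lhd b\ \Longrightarrow\ \Phi(x)\leq b.
\end{equation}
\end{lma}

\begin{proof}
Given $x\in T$, choose a $\ll$-increasing sequence $(x_n)_n$ with supremum $x$, and elements $a_n$ with $x_n\lhd a_n\lhd x_{n+1}$. The sequence $(a_n)_n$ increases by (C1), and we set $\Phi(x)=\sup_n a_n$.

If $a\lhd x'\ll x$, then $x'\leq x_n$ for some $n$, so $a\ll a_n$ by (C1). If $x\lhd b$, then $a_n\ll b$ for all $n$, again by (C1). This proves \eqref{eq:cut}. Since $a_n\lhd x_{n+1}\ll x$, it also proves that
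\[
\Phi(x)=\sup\{a\in S : a\lhd x'\text{ for some }x'\ll x\}.
\]
This formula shows that $\Phi$ is independent of the choices, and that it preserves order and suprema of increasing sequences. The sum of choices for $x$ and for $y$ is a choice for $x+y$, and the zero sequences are a choice for $0$. Thus $\Phi$ is a monoid map. If $x\ll y$, take $z$ and $a$ with $x\ll z\ll y$ and $x\lhd a\lhd z$. Then $\Phi(x)\leq a\ll\Phi(y)$.

Finally, any $\Cu$-morphism $\Psi$ satisfying \eqref{eq:cut} has $\Psi(x_n)\leq a_n\leq\Psi(x)$, so $\Psi=\Phi$.
\end{proof}

For a finite tuple $\bt=(t_i)_i$, write $u_\bt=\sum_i u_{t_i}$ and $\bt+\delta=(t_i+\delta)_i$. The following variant of \cite[Lemma~4.19]{Vil21} places the difference $u_\bs-u_\bt$ between $x$ and $y$, with room to spare.

\begin{lma}\label{lma:diff}
If $x\ll y$ in $L$, there are finite tuples $\bs,\bt$ of rationals and a rational $\delta>0$ with
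\[
x+u_\bt\leq u_{\bs+\delta}\andSep u_\bs\leq y+u_{\bt+\delta}.
\]
\end{lma}

\begin{proof}
Take $n$ as in \eqref{eq:shrink} and let $\delta=1/n$. For each $i\leq n$ with $\alpha_i+2\delta<\beta_i-2\delta$, choose rationals $s_i\in(\alpha_i,\alpha_i+\delta)$ and $t_i\in(\beta_i-2\delta,\beta_i-\delta)$. Then
\[
\chi_{(\alpha_i+2\delta,\,\beta_i-2\delta)}+u_{t_i}\leq u_{s_i+\delta}
\andSep
u_{s_i}\leq\chi_{(\alpha_i,\beta_i)}+u_{t_i+\delta}.
\]
Now sum over these $i$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $S$ be a $\Cu$-semigroup with {\rm (O5)} and weak cancellation, and let $c_{N-1}\ll\dots\ll c_0\leq p$ in $S$ with $p$ compact. There is a $\Cu$-morphism $\Phi\colon L\to S$ with $\Phi(1)=p$ and $\Phi(u_{k/N})=c_k$ for $0\leq k<N$.
\end{thm}

\begin{proof}
We first extend the chain to a family $(a_t)_{t\in\QQ}$ with $a_t\ll a_s$ for $s<t$, and with
\[
a_t=p\ \ (t<0),\qquad a_t=0\ \ (t\geq1),\qquad a_{k/N}=c_k=\sup_{t>k/N}a_t\ \ (0\leq k<N).
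\]
This is the interpolation argument of \cite[Proposition~2.10]{APT20}. Set $c_N=0$. At the points $(k+2^{-j})/N$, $j\geq1$, place a $\ll$-increasing sequence with supremum $c_k$ whose first term is way above $c_{k+1}$. Then treat the remaining rationals in $(0,1)$ one at a time, interpolating between the values at the nearest treated point on each side.

Let $M\subseteq L$ be the monoid of all $u_\bt$ with $\bt$ rational. Suppose that $u_\bt\leq u_\bs$. Pad the two tuples with $1$'s to the same length, and order each increasingly. Then $u_{t_i}$ is the indicator function of $\{u_\bt\geq i\}$, and likewise for $\bs$. So $u_{t_i}\leq u_{s_i}$, and hence $a_{t_i}\leq a_{s_i}$, for all $i$. It follows that
\[
\mu(u_\bt)=a_\bt:=\sum_i a_{t_i}
\]
is a well-defined, additive and order-preserving map $\mu\colon M\to S$. For $x\in L$ and $c\in S$, declare
\begin{align*}
c\lhd x &\iff g\leq x+h\ \text{ and }\ c+\mu(h)\ll\mu(g)\quad\text{for some }g,h\in M,\\
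x\lhd c &\iff x+h\leq g\ \text{ and }\ \mu(g)\ll c+\mu(h)\quad\text{for some }g,h\in M.
\end{align*}
Both relations contain $(0,0)$ and are closed under addition.

To check (C1), let $c\lhd x\leq y\lhd c'$, with witnesses $g,h$ and $g',h'$. Then $g+h'\leq y+h+h'\leq g'+h$, and so
\[
c+\mu(h)+\mu(g')\ll\mu(g)+c'+\mu(h')\leq c'+\mu(h)+\mu(g').
\]
Weak cancellation gives $c\ll c'$.

To check (C2), let $x\ll y$ and take $\bs,\bt,\delta$ from Lemma~\ref{lma:diff}. Since $u_\bt\leq u_{\bs+\delta}$, we have
\[
a_{\bt+\delta}\ll a_\bt\leq a_{\bs+\delta}\ll a_{\bs+\delta/2}\ll a_\bs.
\]
By (O5) there is $c$ with $c+a_{\bt+\delta}\leq a_{\bs+\delta/2}\leq c+a_\bt$. Thus $a_{\bs+\delta}\ll c+a_\bt$ and $c+a_{\bt+\delta}\ll a_\bs$. Together with the inequalities of Lemma~\ref{lma:diff}, this says that $x\lhd c\lhd y$.

Let $\Phi$ be given by Lemma~\ref{lma:cut}. For rationals $s<t$, taking $h=0$ shows that $u_t\lhd a_s$ and $a_t\lhd u_{(s+t)/2}\ll u_s$. Hence $\Phi(u_t)\leq a_s$ and $a_t\leq\Phi(u_s)$. Letting $t$ decrease to $s$, we get $\Phi(u_s)=a_s$ for $s=k/N$ and for $s=-1$.
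\end{proof}

%=====================================================================
\section{Close morphisms and the local characterization}

\subsection{Comparing close morphisms}

\begin{pgr}\label{pgr:dist}
Let $u_t^j$ and $1_j$ denote $u_t$ and $1$ in the $j$-th summand of $L^r$. Following \cite{CE08,Vil21}, the distance $d(\varphi,\psi)$ between $\Cu$-morphisms $\varphi,\psi\colon L^r\to S$ is the infimum of the $\eta\in[0,1]$ such that
\[
\varphi(u^j_{t+\eta})\leq\psi(u^j_t)\andSep\psi(u^j_{t+\eta})\leq\varphi(u^j_t)\qquad\text{for all $j$ and all }t\in[0,1].
\]
We write $\varphi\approx_\epsilon\psi$ if $d(\varphi,\psi)<\epsilon$ and $\varphi(1_j)=\psi(1_j)$ for all $j$. In that case
\begin{equation}\label{eq:shift}
\varphi(u^j_{t+\epsilon})\ll\psi(u^j_t)\andSep\psi(u^j_{t+\epsilon})\ll\varphi(u^j_t)\qquad\text{for all $j$ and all }t\in\RR.
\end{equation}
For $t\geq0$ this holds because $u_{t+\epsilon}\ll u_{t+\eta}$ when $\eta<\epsilon$. For $t<0$ it holds because $\varphi(1_j)=\psi(1_j)$ is compact.

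In the other direction, we have $d(\varphi,\psi)\leq2/N$ as soon as
\begin{equation}\label{eq:grid}
\varphi(u^j_{(k+1)/N})\leq\psi(u^j_{k/N})\andSep\psi(u^j_{(k+1)/N})\leq\varphi(u^j_{k/N})
\end{equation}
for all $j$ and $0\leq k<N$, since each interval $[t,t+2/N]$ contains two consecutive multiples of $1/N$.
\end{pgr}

The next lemma replaces \cite[Lemmas~4.5 and 4.6]{Vil21}. The use of weak cancellation for this purpose goes back to \cite{CE08}.

\begin{lma}\label{lma:close}
Let $S$ have weak cancellation, and let $x\ll y$ in $L^r$. There is $\delta>0$ such that $\varphi(x)\ll\psi(y)$ for all $\Cu$-morphisms $\varphi,\psi\colon L^r\to S$ with $\varphi\approx_\delta\psi$.
\end{lma}

\begin{proof}
By (O3) we may assume that $r=1$. Take $\bs,\bt,\delta$ from Lemma~\ref{lma:diff}. By \eqref{eq:shift},
\[
\varphi(x)+\varphi(u_\bt)\leq\varphi(u_{\bs+\delta})\ll\psi(u_\bs)\leq\psi(y)+\psi(u_{\bt+\delta})\leq\psi(y)+\varphi(u_\bt),
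\]
and weak cancellation applies.
\end{proof}

\begin{dfn}
A \emph{constraint} is a formal inequality $a\prec x$ or $x\prec a$, with $x\in L^r$ and $a\in S$. A $\Cu$-morphism $\varphi\colon L^r\to S$ \emph{satisfies} $a\prec x$ if $a\ll\varphi(x)$. It \emph{satisfies} $x\prec a$ if $\varphi(x')\ll a$ for some $x'\gg x$.
\end{dfn}

\begin{cor}\label{cor:open}
Let $S$ have weak cancellation. If $\varphi\colon L^r\to S$ satisfies a finite set of constraints, then there is $\epsilon>0$ such that every $\psi\approx_\epsilon\varphi$ satisfies them too.
\end{cor}

\begin{proof}
It suffices to treat one constraint. For $a\prec x$, choose $z\ll x$ with $a\ll\varphi(z)$. For small $\epsilon$, Lemma~\ref{lma:close} gives $\varphi(z)\ll\psi(x)$. For $x\prec a$ with witness $x'$, choose $x\ll z\ll x'$. For small $\epsilon$, the lemma gives $\psi(z)\ll\varphi(x')\ll a$.
\end{proof}

\subsection{The characterization of AI-algebras}

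The following reduction is \cite[Theorem~2.5]{Vil21}, where it is deduced from \cite{CE08}. We prove it directly, using the familiar eigenvalue functions; compare \cite{Tho92}.

\begin{prp}\label{prp:real}
A $\Cu$-semigroup is isomorphic to $\Cu(A)$ for an AI-algebra $A$ if and only if it is the limit of a sequence $L^{r_0}\to L^{r_1}\to\cdots$ in $\Cu$.
\end{prp}

\begin{proof}
By \ref{pgr:Cstar}, we only have to show that every such sequence is induced by $*$-homomorphisms.

Let $\theta\colon L\to L$ be a $\Cu$-morphism. Then $\theta(1)$ is a finite constant $m$. For $1\leq k\leq m$, the open set $U_{k,t}=\{\theta(u_t)\geq k\}$ is $[0,1]$ for $t<0$ and is empty for $t\geq1$. We have $U_{k,s}=\bigcup_{t>s}U_{k,t}$, and $\overline{U_{k,t}}\subseteq U_{k,s}$ for $s<t$ by \ref{pgr:L}. Define $\lambda_k\colon[0,1]\to[0,1]$ by $\lambda_k(\xi)=\sup\{t:\xi\in U_{k,t}\}$. Then
\[
\{\lambda_k>s\}=U_{k,s}\andSep\{\lambda_k\geq s\}=\bigcap_{t<s}\overline{U_{k,t}},
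\]
so $\lambda_k$ is continuous. The $\Cu$-morphism $f\mapsto\sum_k f\circ\lambda_k$ agrees with $\theta$ on every $u_t$. By Lemma~\ref{lma:close} and (O2), it equals $\theta$.

Every $\Cu$-morphism $L^r\to L^s$ therefore has the form $(f_i)_i\mapsto\bigl(\sum_{i,k}f_i\circ\lambda_{jik}\bigr)_j$. If $F$ is any direct sum of $r$ matrix algebras and $n$ is large, this morphism is induced by
\[
C[0,1]\otimes F\to C[0,1]\otimes M_n^{\oplus s},\qquad
(f_i)_i\mapsto\bigl(\diag_{i,k}(f_i\circ\lambda_{jik})\oplus0\bigr)_j.
\]
We can thus realize the maps of the sequence one after another.
\end{proof}

\begin{dfn}
Let $\varphi\colon L^r\to S$ be a $\Cu$-morphism. A \emph{triple for $\varphi$} is a triple $(x,x',y)$ in $L^r$ with $x\ll x'$ and $\varphi(x')\ll\varphi(y)$. An \emph{$\epsilon$-factorization} of $\varphi$ is a pair of $\Cu$-morphisms $\theta\colon L^r\to L^s$ and $\psi\colon L^s\to S$ with $\psi\theta\approx_\epsilon\varphi$. It \emph{resolves} the triple if $\theta(x)\ll\theta(y)$.
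\end{dfn}

\begin{thm}\label{thm:main}
Suppose that the $\Cu$-semigroup $S$ is countably based and compactly bounded, and has {\rm (O5)} and weak cancellation. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $S\cong\Cu(A)$ for an AI-algebra $A$.
\item For every $\Cu$-morphism $\varphi\colon L^r\to S$ and every $\epsilon>0$, any finitely many triples for $\varphi$ are resolved by a single $\epsilon$-factorization of $\varphi$.
\item For every $\Cu$-morphism $\varphi\colon L^r\to S$ and every $\epsilon>0$, each triple for $\varphi$ is resolved by some $\epsilon$-factorization of $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Write $S$ as the limit of semigroups $T_n=L^{r_n}$, with maps $\Phi_n\colon T_n\to S$. We claim that for every $\epsilon>0$ there are $n$ and a $\Cu$-morphism $\theta\colon L^r\to T_n$ with $\Phi_n\theta\approx_\epsilon\varphi$.

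The summands of $L^r$ can be treated separately, so assume that $r=1$. Fix $N>2/\epsilon$. By (L1), some $T_n$ contains elements $q\ll q'$ and $z_k\ll z_k'$, for $0\leq k<N$, with
\[
\Phi_n(q)=\Phi_n(q')=\varphi(1)\andSep
\varphi(u_{(k+1)/N})\leq\Phi_n(z_k)\leq\Phi_n(z_k')\leq\varphi(u_{k/N}).
\]
By (L2), after increasing $n$ we have $z_{N-1}\ll\dots\ll z_0\ll q\ll q$. Theorem~\ref{thm:lift}, applied in $T_n$, gives $\theta\colon L\to T_n$ with $\theta(1)=q$ and $\theta(u_{k/N})=z_k$. The maps $\varphi$ and $\Phi_n\theta$ satisfy \eqref{eq:grid}, which proves the claim.

For each of the given triples $(x,x',y)$, the map $\varphi$ satisfies the constraints $x\prec a$ and $a\prec y$, where $a=\varphi(x')$. By Corollary~\ref{cor:open}, so does $\Phi_n\theta$ if we first decrease $\epsilon$. Then $\Phi_n\theta(z)\ll\Phi_n\theta(y)$ for some $z\gg x$. By (L2), after increasing $n$ again we have $\theta(x)\ll\theta(y)$ for all the triples. So $(\theta,\Phi_n)$ is the required factorization.

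\medskip
(2)$\Rightarrow$(3) is clear.

\medskip
(3)$\Rightarrow$(1). We construct semigroups $T_n=L^{r_n}$ and $\Cu$-morphisms $\sigma_n\colon T_n\to T_{n+1}$ and $\varphi_n\colon T_n\to S$, starting from $T_0=L$ and $\varphi_0=0$. As in \ref{pgr:limits}, elements keep their names at later stages. At each step we record at most two constraints, and we observe one rule:
\begin{center}
\emph{a constraint recorded at step $n$ is satisfied by $\varphi_m$ for every $m>n$.}
\end{center}
Since $\sigma_n$ preserves $\ll$, a constraint satisfied by $\varphi_{n+1}\sigma_n$ is also satisfied by $\varphi_{n+1}$.

Fix a countable basis $D$ of $S$. Once $T_k$ is defined, fix a countable basis $D_k$ of it, and enumerate the tasks (A)--(C) below. Each task comes with instructions for carrying it out at a step $n\geq k$. Unless stated otherwise, $T_{n+1}=T_n$, $\sigma_n=\mathrm{id}$ and $\varphi_{n+1}=\varphi_n$.
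\begin{enumerate}[(A)]
\item \emph{A pair $x\ll y$ in $D_k$.} Choose $x\ll z\ll y$ and put $a=\varphi_n(z)$. Record $x\prec a$ and $a\prec y$.
\item \emph{A pair $a\ll b$ in $D$.} Choose $a\ll c\ll b$. Since $c$ lies below a compact element, Theorem~\ref{thm:lift} gives $\rho\colon L\to S$ with $\rho(u_0)=c$. Choose $t>0$ with $a\ll\rho(u_{3t})$. Let $\sigma_n$ be the inclusion into $T_{n+1}=T_n\oplus L$, and let $\varphi_{n+1}(x,f)=\varphi_n(x)+\rho(f)$. Record $a\prec(0,u_{3t})$ and $(0,u_t)\prec b$.
\item \emph{Three elements $x,x',y$ of $D_k$.} If they form a triple for $\varphi_n$, take $\epsilon$ from Corollary~\ref{cor:open} for the constraints recorded so far. Let $(\sigma_n,\varphi_{n+1})$ be an $\epsilon$-factorization of $\varphi_n$ that resolves the triple.
\end{enumerate}
Each instruction respects the rule. To schedule the tasks, fix in advance a sequence $(k_n,j_n)_n$ with $k_n\leq n$ in which every pair of natural numbers occurs infinitely often. At step $n$, carry out the $j_n$-th task of $T_{k_n}$. Every task is then carried out infinitely often.

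For $x\in T_k$ and $a\in S$, declare
\[
a\lhd x\iff a\ll\varphi_n(x)\text{ for all large }n,\qquad
x\lhd a\iff\varphi_n(x)\ll a\text{ for all large }n.
\]
These relations contain $(0,0)$, are closed under addition, and satisfy (C1). They satisfy (C2) by the tasks (A) and the rule, because between any $x\ll y$ there is a $\ll$-related pair from $D_k$. Lemma~\ref{lma:cut} yields $\Cu$-morphisms $\Phi_k\colon T_k\to S$. (These are limits of the $\varphi_n$ in the sense of \cite{CV24}.) The map $\Phi_{k+1}\sigma_k$ also satisfies \eqref{eq:cut} on $T_k$, so it equals $\Phi_k$ by uniqueness. By Proposition~\ref{prp:real}, it remains to verify (L1) and (L2).

For (L1) we may assume that $a,b\in D$. Task (B) provides elements $z''\ll z\ll z'$ of some $T_k$, namely $(0,u_{3t})\ll(0,u_{2t})\ll(0,u_t)$, with $a\lhd z''$ and $z'\lhd b$. By \eqref{eq:cut}, we get $a\leq\Phi_k(z)\leq\Phi_k(z')\leq b$.

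For (L2), let $x,x',y\in T_k$ with $x\ll x'$ and $\Phi_k(x')\leq\Phi_k(y)$. Choose $x_i\in D_k$ and $a\in S$ with
\[
x\ll x_1\ll x_2\ll x_3\ll x'\andSep x_2\lhd a\lhd x_3.
\]
Then $a\ll\Phi_k(x')\leq\Phi_k(y)$, so there are $y_1,y_2\in D_k$ with $y_1\ll y_2\ll y$ and $a\leq\Phi_k(y_1)$. Choose $b$ with $y_1\lhd b\lhd y_2$. For all large $n$,
\[
\varphi_n(x_2)\ll a\leq\Phi_k(y_1)\leq b\ll\varphi_n(y_2),
\]
so $(x_1,x_2,y_2)$ is a triple for $\varphi_n$. The corresponding task (C) is carried out at some such $n$. Hence $x\leq x_1\ll y_2\leq y$ in $T_{n+1}$.
\end{proof}

We end with the discrete form of the theorem, \cite[Theorem~4.17]{Vil21}. The deduction follows \cite[Proposition~4.20]{Vil21}. Let $B_N^r$ be the submonoid of $L^r$ generated by the elements $1_j$ and $u^j_{k/N}$.

\begin{cor}\label{cor:discrete}
The conditions in Theorem~\ref{thm:main} are also equivalent to the following.
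\begin{enumerate}
\item[\rm(4)] For every $\Cu$-morphism $\varphi\colon L^r\to S$, every $N\geq1$, and every triple $(x,x',y)$ for $\varphi$ with entries in $B_N^r$, there are $\Cu$-morphisms $\theta\colon L^r\to L^s$ and $\psi\colon L^s\to S$ such that $\theta(x)\ll\theta(y)$ and, for all $j$ and $0\leq k<N$,
\[
\psi\theta(1_j)=\varphi(1_j),\quad
\varphi(u^j_{(k+1)/N})\ll\psi\theta(u^j_{k/N}),\quad
\psi\theta(u^j_{(k+1)/N})\ll\varphi(u^j_{k/N}).
\]
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:shift}, condition (3) with $\epsilon=1/N$ gives (4).

Conversely, assume (4), let $\epsilon>0$, and let $(x,x',y)$ be any triple for $\varphi$. Choose $y'\ll y$ with $\varphi(x')\leq\varphi(y')$. Apply Lemma~\ref{lma:diff} in each coordinate to $x\ll x'$ and to $y'\ll y$. For a suitable $N>2/\epsilon$, this gives $g'\ll g$, $h'\ll h$, $e'\ll e$ and $f'\ll f$ in $B_N^r$ with
\[
x+h\leq g',\qquad g\leq x'+h',\qquad y'+f\leq e',\qquad e\leq y+f'.
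\]
Then $\varphi(g+f)\leq\varphi(y'+h'+f)\leq\varphi(e'+h')\ll\varphi(e+h)$, so $(g'+f',\,g+f,\,e+h)$ is a triple for $\varphi$. Let $\theta$ and $\psi$ be given by (4) for this triple. They form an $\epsilon$-factorization by \eqref{eq:grid}, and
\[
\theta(x)+\theta(h+f')\leq\theta(g'+f')\ll\theta(e+h)\leq\theta(y)+\theta(h+f').
\]
Weak cancellation in $L^s$ gives $\theta(x)\ll\theta(y)$, which proves (3).
\end{proof}

%=====================================================================
\end{document}
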